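\documentclass[12pt]{article}

\usepackage{theorem}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
{\theorembodyfont{\rmfamily}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
}

\def\ra{\rightarrow}
\def\dra{\dashrightarrow}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\O{{\mathcal O}}
\def\M{{\mathcal M}}
\def\L{{\mathcal L}}
\def\qed{\hfill$\square$\medskip}

\title{On the density of rational points on singular Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Rational points on a variety over a number field are called
{\em potentially dense} if they become Zariski dense after a finite
extension of that field. This property depends only on the birational
class of the variety over $\overline{\Q}$. It is expected to hold for all
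rationally connected varieties, and in particular for all Fano varieties
with canonical singularities. In this paper we study it in dimension $3$.

\

For {\em smooth} Fano threefolds one can use the classification.
Classical constructions give unirationality, except for threefolds birational to
quartics in $\P^4$, to sextics $V_1\subset\P(1,1,1,2,3)$, or to sextic double solids
(double covers of $\P^3$ ramified in a sextic).
Harris and Tschinkel \cite{HT} proved potential density for smooth quartics.
Bogomolov and Tschinkel \cite{BT} proved it for smooth $V_1$, and hence for all
smooth Fano threefolds other than sextic double solids.
Recently Cheltsov and Tschinkel \cite{CT} treated a family of smooth
sextic double solids of codimension $3$ in moduli.

\

Singular Fano threefolds are not classified, and the known results concern
particular classes. Cheltsov and Park proved potential density for nodal sextic
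double solids \cite{CP} and for several families of weighted hypersurfaces
\cite{CP95} (see also \cite{CT}). Prokhorov proved unirationality for singular
double Veronese cones \cite{PrV}. Rationality is known in large degree and
for certain types of singularities (cf. \cite{Ci}, \cite{Pr}).
We prove the following

\begin{thm}\label{thm:fano}
Let $X$ be a Fano threefold with canonical Gorenstein singularities,
defined over a number field.
\begin{enumerate}
\item If $(-K_X)^3>2$, then rational points on $X$ are potentially dense.
\item The same holds if $(-K_X)^3=2$, the system $|-K_X|$ has no base points
and $X$ is singular.
\item If $(-K_X)^3\ge 6$, then over $\overline{\Q}$ the threefold $X$ is
unirational or birational to a smooth $V_1$.
\end{enumerate}
\end{thm}

The smooth Fano threefolds of degree $2$ are the sextic double solids, so the
smooth case of (1) is the theorem of \cite{BT}.

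\

In fact, we need neither the ampleness of $-K_X$ nor any restriction on the
singularities. For a normal projective threefold $X$ put
$h(X)=\dim H^0(X,-K_X)$, and let $\Phi_X$ be the rational map
given by $|-K_X|$.

\begin{thm}\label{thm:main}
Let $X$ be a normal projective rationally connected threefold over a number
field, and assume that the image of $\Phi_X$ has dimension at least $2$.
If $h(X)\ge 5$, then rational points on $X$ are potentially dense.
If $h(X)\le 4$, they are potentially dense except possibly when $X$ is birational
over $\overline{\Q}$ to
\begin{itemize}
\item[(a)] a smooth sextic double solid, or
\item[(b)] a Jacobian elliptic fibration $y^2=x^3+f(t,u)x+g(t,u)$,
where $f$ and $g$ are polynomials with $\deg f\le 8$ and $\deg g\le 12$.
\end{itemize}
If $\Phi_X$ is generically finite, the only possible exception is (a).
\end{thm}

This applies, for example, to every log terminal Fano threefold whose
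anticanonical image has dimension at least $2$. We have not been able to remove
the exceptions. In particular, this paper does not settle potential density
for the general smooth sextic double solid.

\

The idea is to replace the classification by an induction on $h(X)$.
Following Alexeev \cite{Al}, we pass to a model on which the moving part of an
anticanonical system consists of smooth surfaces. If there is a fixed part,
the minimal model program produces a fibration along which rational
points can be propagated. Otherwise we obtain an elliptic fibration or a
Gorenstein Fano threefold. If that threefold is singular, we project from a
singular point and repeat. The process ends at a unirational threefold, at a smooth Fano
threefold, or at a {\em singular} sextic double solid. In the last case we adapt the
tangent multisections of \cite{BT} to arbitrary singularities.

\section{Elliptic and del Pezzo fibrations}

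From now on varieties are defined over $k=\overline{\Q}$, and $L=k(t)$.
A variety is called rationally connected if its smooth projective models are.
Potential density passes to images under dominant rational maps.
It holds for surfaces ruled over a curve of genus $\le 1$, and
for K3 surfaces with a fibration in curves of genus $1$ \cite{BTK3}.
A rationally connected threefold which is birational to the product of
$\P^1$ and a surface is rational.

\

Let $\pi\,:\,X^0\ra B$ be a smooth projective family of connected curves
of genus $\le 1$, with $X^0$ birational to $X$. A {\em multisection} is an
irreducible divisor in $X^0$ which dominates $B$.

\begin{defn}
Assume that the genus is $1$. Let $J\ra B$ be the Jacobian and $\xi$ a line bundle
on $X^0$ of degree $n>0$ on the fibers. Define $\tau\,:\,X^0\ra J$ by
$\tau(x)=nx-\xi$. A multisection is {\em non-torsion} if no positive
multiple of $\tau$ vanishes on it.
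\end{defn}

We recall the criterion of \cite{HT} and \cite{BT}.

\begin{prop}\label{prop:ell}
Let $M$ be a multisection with potentially dense rational points. If the genus
is $1$, assume that $M$ is non-torsion. Then rational points on $X$ are
potentially dense.
\end{prop}

{\em Proof.}
The family $X^0\times_B M\ra M$ has a section and dominates $X$. In genus $0$
it is birational to $M\times\P^1$. In genus $1$ it is isomorphic to
$J\times_B M$, and $\tau|_M$ is a section of infinite order.
Choose a number field $K$ over which everything is defined and $M(K)$ is dense.
By Merel's theorem \cite{Me}, a single integer $N>0$ annihilates the $K$-rational
torsion of all elliptic curves over $K$. Thus the fiber over $m\in M(K)$
has infinitely many $K$-points whenever $N\tau(m)\ne 0$. This condition holds on a
non-empty open subset of $M$.
\qed

\begin{cor}\label{cor:moving}
Assume that $X$ carries a linear system without fixed components whose general member
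is a multisection of $\pi$ with potentially dense rational points.
Then rational points on $X$ are potentially dense.
\end{cor}

{\em Proof.}
We may assume that the genus is $1$. The general members cover a non-empty open
subset of $X^0$. An elliptic curve over $k$ has infinitely many points of infinite order,
so this subset contains a point $x$ with $\tau(x)$ of infinite order.
A member through $x$ is non-torsion.
\qed

The next statement collects known results (cf. also \cite{Mas}).

\begin{prop}\label{prop:dp}
A smooth projective geometrically rational surface $T$ over $L$ with
$K_T^2\ge 2$ is unirational over $L$. Hence a threefold with function field
$L(T)$ is unirational.
\end{prop}

{\em Proof.}
The set $T(L)$ is Zariski dense by \cite{GHS} and \cite[IV.6.10]{Ko}.
A minimal model of $T$ is a del Pezzo surface of degree $\ge 2$ or a conic bundle
over $\P^1_L$ with at most $6$ singular geometric fibers. Such a surface is unirational
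once it has a sufficiently general rational point: see \cite[Chapter IV]{Ma} and
\cite{Ko2} for degree $\ge 3$, \cite[Corollary 3.3]{STV} for degree $2$,
and \cite[Corollary 8]{KMe} for conic bundles.
\qed

\section{Double covers}

We say that a threefold is {\em of type} (U) if it is unirational or birational to
a smooth $V_1$. Rational points on such a threefold are potentially dense \cite{BT}.

\begin{lm}\label{lm:quartic}
Let $X$ be a rationally connected threefold with function field
$L(x_1,x_2)(\sqrt{f})$, where $f\in L[x_1,x_2]$ has degree $\le 4$.
Then $X$ is unirational.
\end{lm}

{\em Proof.}
The branch curve in $\P^2_L$ is reduced of degree $0$, $2$ or $4$.
If it is empty or consists of concurrent lines, we can choose coordinates over $L$
in which $f$, up to squares, does not involve $x_2$. Then $X$ is birational to the
product of $\P^1$ and a surface. Otherwise the branch curve is a smooth conic or a
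quartic with simple singularities. The minimal resolution of the double plane
then satisfies the assumptions of \ref{prop:dp}.
\qed

\begin{lm}[cf. \cite{PrV}]\label{lm:ver}
A rationally connected sextic $y^2=f(u_0,u_1,u_2,x)$ in $\P(1,1,1,2,3)$ is of type (U).
\end{lm}

{\em Proof.}
Write $f=cx^3+f_2x^2+f_4x+f_6$. If $c=f_2=0$, the sextic is birational to the
product of $\P^1$ and a surface. If $c=0$ and $f_2\ne 0$, then over the rational
field $k(\P^2)(\sqrt{f_2}/u_0)$ the equation takes the form $y^2-z^2=\delta$, with
$\delta$ in that field. Hence the sextic is unirational.

Let $c\ne 0$. We may assume that there is a singular point. It has $y=0$ and
$u\ne 0$, so we can move it to $u=(1:0:0)$, $x=0$. Write
$f=\sum x^iu_0^jc_{ij}(u_1,u_2)$, with $\deg c_{ij}=6-2i-j$. For each term which occurs,
the singularity gives $i+\deg c_{ij}\ge 2$, that is, $i+j\le 4$.
Now apply \ref{lm:quartic} with $u_1=1$ and $u_2=t$.
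\qed

We need the following form of \cite[Proposition 3.1]{BT}. Six concurrent
lines must be excluded, since they give a surface ruled over a curve of genus $2$.

\begin{lm}\label{lm:plane}
Let $\{f=0\}\subset\P^2$ be a singular sextic, possibly non-reduced, which is not a union
of six distinct concurrent lines. Then rational points are potentially dense
on each component of the surface $y^2=f$.
\end{lm}

{\em Proof.}
Let $D$ be the minimal resolution of the normalization of a component, and
$H\subset D$ the preimage of a general line. If $f$ is not reduced,
the branch curve has degree $\le 4$. Then $D$ is ruled, and the curve $H$, of genus
$\le 1$, dominates the base of the ruling.

Let $f$ be reduced. If the double plane has Du Val singularities, then $D$ is a
K3 surface, the lines through a singular point induce a fibration of genus $1$,
and we apply \cite{BTK3}. Otherwise $-K_D$ is effective and non-zero, so $D$ is ruled
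over a curve $B$. Suppose that $B$ has genus $\ge 2$. As $H$ has genus $2$, the map
$H\ra B$ is an isomorphism. Therefore a general fiber of the ruling maps
isomorphically onto a line. The covering involution preserves the ruling, so a general
point of $\P^2$ lies on exactly one of these lines. Hence they are the lines through
a point $o$. The double cover splits over them, so a general line through $o$ has no
transversal intersection with the sextic. Then $o$ has multiplicity $6$, which was excluded.
\qed

\begin{prop}\label{prop:sextic}
Let $X$ be a rationally connected threefold $y^2=f$, where $f$ defines a
singular sextic $S\subset\P^3$. Then rational points on $X$ are potentially dense.
\end{prop}

{\em Proof.}
If $f$ is not reduced we apply \ref{lm:quartic}. If $S$ is a cone, then $X$ is birational
to the product of $\P^1$ and a surface. So assume that $S$ is reduced and has no
point of multiplicity $6$. Fix a singular point $p\in S$. A general line through
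$p$ meets $S$ transversally in at least one and at most four further points.
Thus the projection from $p$ gives a smooth family $\pi\,:\,X^0\ra B$ of curves of
genus $\le 1$ over an open set $B\subset\P^2$. Some component $S_1$ of $S$ dominates $\P^2$.

We now choose a plane $\Pi$. If $S_1$ is not a plane, let $\Pi$ be the tangent plane
at a general point $s\in S_1$. The line $ps$ is transversal to $S$ at $s$, so $p\notin\Pi$.
The second fundamental form at $s$ is non-zero, so $S\cap\Pi$ has multiplicity exactly $2$ at $s$.
If $S_1$ is a plane, then $p\notin S_1$. Take a point $q\in S_1$ lying on another
component of $S$, a general plane $\Pi$ through $q$, and a general point $s\in\Pi\cap S_1$.
Then $S\cap\Pi$ has multiplicity between $2$ and $5$ at $q$.

In both cases $p\notin\Pi$, the curve $S\cap\Pi$ satisfies the assumptions of
\ref{lm:plane}, and it contains a point $s$ lying over $B$. A component
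$M\subset X^0$ of the preimage of $\Pi$ is therefore a multisection with potentially
dense rational points. By \ref{prop:ell}, it remains to check that $M$ is non-torsion when the
genus is $1$.

This is the salient ramification argument of \cite{BT}. Take for $\xi$ the class of
the double cover, so that $\tau(x)=x-\bar x$, where $\bar x$ is the conjugate point.
Then $\tau$ vanishes at the point of $M$ over $s$, but not identically on $M$.
For each $N$ the group scheme $J[N]$ is \'etale over $B$, and its zero section is open
and closed. As $M$ is connected, $\tau(M)$ is not contained in $J[N]$.
\qed

\section{Anticanonical systems}

Let $X$ be a normal projective rationally connected threefold. Let
$V\subset H^0(X,-K_X)$ be a subspace such that the associated map $\Phi_V$ has image
of dimension $\ge 2$. The elements of $V$ are rational $3$-vector fields, so they
have divisors on every normal birational model $Y$. We write these divisors as $M+F$,
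where $M$ runs over a linear system $\M$ without fixed components and $F$ is a fixed
divisor, not necessarily effective. Thus
$$
-K_Y\sim M+F.
$$
A general $M$ is irreducible by Bertini's theorem.

\begin{defn}
A projective model $Y$ is {\em good} for $V$ if it is $\Q$-factorial, the pair
$(Y,\M)$ is terminal, and $F\ge 0$.
\end{defn}

By \cite[Lemma 1.22]{Al}, the base locus of $\M$ on a good model consists of finitely many
smooth points of $Y$, and a general $M$ is a smooth surface contained in the smooth locus of $Y$.
We use \cite{KM} for the minimal model program and for vanishing theorems.
The program for $K_Y+M$ may be run with the boundary $\frac13(M_1+M_2+M_3)$, where the $M_i\in \M$
are general. It never contracts the $M_i$, because they move, and so the pair stays terminal.

\begin{lm}[cf. \cite{Al}]\label{lm:good}
There is a good model $Y$ with a birational morphism $\mu\,:\,Y\ra X$. It satisfies
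$V\subset H^0(Y,-K_Y)\subset H^0(X,-K_X)$.
\end{lm}

{\em Proof.}
Take a resolution on which $\M$ is free and run the program for $K+M$ over $X$.
On the resulting model $-F\sim K_Y+M$ is nef over $X$, and $\mu_*F\ge 0$.
By the negativity lemma \cite[3.39]{KM}, $F\ge 0$. This gives the first inclusion,
and the second is given by push-forward.
\qed

\begin{prop}\label{prop:fixed}
Assume that $F\ne 0$ on a good model $Y$. Then rational points on $X$ are potentially dense.
If $\Phi_V$ is generically finite, then $X$ is of type (U).
\end{prop}

{\em Proof.}
The divisor $K_Y+M\sim -F$ is not pseudoeffective. Running its minimal model
program, we may assume that $Y$ has a Mori fibration $Y\ra Z$ and that $F$ is
relatively ample. The model is still good. We consider three cases.

\

{\em Case $\dim Z=2$.} A general fiber $\ell\simeq\P^1$ satisfies
$M\cdot\ell+F\cdot\ell=2$ and $F\cdot\ell>0$. If some prime divisor has degree $1$ on
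$\ell$, then $Y$ is rational. Otherwise $M\cdot\ell=0$, and the horizontal part of $F$ is
a prime divisor $G$ with coefficient $1$. In this situation $\Phi_V$ factors through $Z$.
So it is not generically finite on $Y$, but it is generically finite on $G$.

Let $\tilde G$ be the minimal resolution of the normalization of $G$. Let $C$ be a general member
of the moving part of the system induced by $\M$ on $\tilde G$. Then $C$ is irreducible and $C^2>0$.
By adjunction, $-K_{\tilde G}\sim_{\Q}C+\Delta$ with $\Delta\ge 0$. Hence $\tilde G$ is ruled and
$(K_{\tilde G}+C)\cdot C\le 0$. The curve $C$ has genus $\le 1$ and dominates the base of the
ruling. So rational points on $G$ are potentially dense, and we apply \ref{prop:ell}.

\

{\em Case $\dim Z=1$.} Here $Z=\P^1$ and the generic fiber $T$ is a smooth del Pezzo surface.
The map $\Phi_V$ does not factor through $Z$, so $M$ is relatively ample. Thus $-K_T$ is
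a sum of two ample divisors, $K_T^2\ge 4$, and $Y$ is unirational by \ref{prop:dp}.

\

{\em Case $\dim Z=0$} (cf. \cite{CF}). Now $Y$ has Picard number $1$, and a general $M$ is a
smooth del Pezzo surface with $-K_M=F|_M$. If $K_M^2\ge 2$, apply \ref{prop:dp} to the generic
member of a general pencil in $\M$.

Let $K_M^2=1$. Then $M\equiv aF$, where $a=M|_M\cdot F|_M$ is a positive integer.
For every Weil divisor $N$ on $Y$, either $N-K_Y$ or $-N$ is ample. By the
Kawamata--Viehweg theorem and Serre duality, $H^1(Y,N)=0$. Hence all restriction maps
$H^0(Y,N)\ra H^0(M,N|_M)$ are surjective. Taking $N=M-aF$, which is trivial on $M$, we find that $M\sim aF$.

Let $R=\bigoplus_{n\ge 0}H^0(Y,nF)$, and let $z\in R_a$ be an equation of $M$. Then $R/(z)$ is
the anticanonical ring of $M$. It has generators $u_0,u_1,x,y$ of degrees $1,1,2,3$ and
one relation of degree $6$, which contains $y^2$. Lifting these to $R$ and completing the square,
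we see that $Y$ is a sextic
$$
y^2=f(u_0,u_1,x,z)\quad\mbox{in}\quad\P(1,1,2,3,a).
$$
If $a=1$ we apply \ref{lm:ver}. If $a\ge 2$, then $f$ has degree $\le 3$ in $(x,z)$, and we
apply \ref{lm:quartic}.
\qed

\begin{lm}\label{lm:free}
Assume that $F=0$ on a good model $Y$. Then $Y$ is Gorenstein, $|-K_Y|$ is free, and
its general member $D$ is a smooth K3 surface. The map
$H^0(Y,-K_Y)\ra H^0(D,-K_Y|_D)$ is surjective, and all members of $|-K_Y|$ are connected.
\end{lm}

{\em Proof.}
A general $M\sim -K_Y$ is smooth and Cartier. As $Y$ is rationally connected with
rational singularities, $H^i(\O_Y)=H^i(K_Y)=0$ for $i=1,2$. This gives the surjectivity
and the connectedness, and shows that $M$ is a K3 surface. The complete system
$|-K_Y|_M|$ has no fixed curves, so it is free \cite{SD}. Hence $|-K_Y|$ is free.
\qed

\begin{prop}\label{prop:surface}
Let $Y$ be as in \ref{lm:free}, and assume that $W=\Phi_Y(Y)$ is a surface.
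Then one of the following holds:
\begin{enumerate}
\item rational points on $Y$ are potentially dense;
\item $h(Y)\le 4$, and $Y$ is birational to a fibration as in Theorem \ref{thm:main}(b);
\item $h(Y)=3$, and $Y$ is birational to a terminal Fano threefold $Y'$ with
$H^0(Y,-K_Y)\subsetneq H^0(Y',-K_{Y'})$.
\end{enumerate}
\end{prop}

{\em Proof.}
Assume that (1) fails. By \cite{SD}, $-K_Y|_D\sim de$, where $|e|$ is a pencil of
curves of genus $1$ and $d=h(Y)-2$. So a general fiber of $\Phi_Y$ is a connected curve of genus
$1$, and $W\subset\P^{d+1}$ has degree $d$. Therefore $W$ is a plane, the Veronese surface, or a
rational normal scroll, possibly a cone.

Rational points on $D$ are potentially dense by \cite{BTK3}. A general $D$ is a multisection of every
fibration in curves other than $\Phi_Y$. So by \ref{cor:moving}, $\Phi_Y$ is birationally the only
fibration of $Y$ in curves of genus $\le 1$. This has the following consequence.

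\begin{lm}\label{lm:pencil}
If $Y$ has a pencil of ruled surfaces, then its generic member is birational over $L$ to a
del Pezzo surface of degree $1$, whose anticanonical curves are the fibers of $\Phi_Y$.
In particular, $\Phi_Y$ has a rational section.
\end{lm}

{\em Proof.}
A minimal model of the generic member is a conic bundle or a del Pezzo surface.
Conic bundles have just been excluded, and degrees $\ge 2$ are excluded by \ref{prop:dp}.
In degree $1$ the anticanonical pencil gives a fibration of genus $1$ with a section,
which must be $\Phi_Y$.
\qed

We continue the proof of \ref{prop:surface}. Let $\tilde W$ be the minimal resolution of $W$ and
$H$ the hyperplane class. If $\Phi_Y$ has a rational section, it has a Weierstrass model
$$
y^2=x^3+fx+g,\qquad f\in H^0(\tilde W,4\L),\quad g\in H^0(\tilde W,6\L),
$$
which is minimal along every curve in $\tilde W$. Its restriction to a general member of
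$|H|$ is a minimal Weierstrass model of $D$. Hence
\begin{equation}\label{eq:deg}
\L\cdot H=\chi(\O_D)=2.
\end{equation}

\

{\em Case $d\ge 2$.} Consider the ruling of the scroll, or a pencil of conics on the
Veronese surface. Let $P$ be a general member of the corresponding pencil on $Y$.
Then $-K_Y\sim P+P'$, where $P'\ne 0$ is effective and does not contain $P$.
By \ref{lm:free}, $P'$ meets $P$. By adjunction, the anticanonical class of the minimal
resolution of $P$ is $\Q$-effective and non-zero. So $P$ is ruled, and \ref{lm:pencil} applies.

If $W$ is the Veronese surface, then $\L=\O_{\P^2}(1)$ by (\ref{eq:deg}). By \ref{lm:ver} this
contradicts our assumption. So $\tilde W={\mathbb F}_n$, with fiber $\ell$ and a section
$\sigma$ such that $\sigma^2=-n$. Put $b=H\cdot\sigma\ge 0$, so that $d=n+2b$.

By \ref{lm:pencil}, the elliptic surface over a general $\ell$ is rational and all its fibers
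are irreducible. The first property gives $\L=\sigma+\beta\ell$, and then $b+\beta=2$ by (\ref{eq:deg}).
The second gives ${\rm ord}_\sigma f=0$ or ${\rm ord}_\sigma g\le 1$. Hence
$\L\cdot\sigma\ge 0$ or $(6\L-\sigma)\cdot\sigma\ge 0$, and in both cases $6\beta\ge 5n$. The
possibilities are
$$
(\beta,n,d)=(0,0,4),\quad(1,1,3),\quad(1,0,2),\quad(2,2,2).
$$
In the first, $Y$ is birational to the product of $\P^1$ and a surface. In the second,
$\L$ is the pull-back of $\O_{\P^2}(1)$ and \ref{lm:ver} applies. Both contradict our assumption.
In the last two, $W$ is a quadric and $\L=H$. Parametrizing $W$ by quadratic polynomials
in $t,u$, we obtain (2).

\

{\em Case $d=1$.} If $\Phi_Y\,:\,Y\ra\P^2$ has a rational section, then (2) follows from (\ref{eq:deg}).
Assume that it has none, and run the minimal model program for $K_Y$. It cannot end with a conic bundle,
nor, by \ref{lm:pencil}, with a del Pezzo fibration. So it gives a birational contraction
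$Y\dra Y'$ onto a $\Q$-factorial terminal Fano threefold.

A general fiber $e$ has $K_Y\cdot e=0$ and avoids any given subset of codimension $2$. As
$-K_{Y'}$ is ample, $e$ must meet a contracted divisor $E$. Since $E$ is not a section, its degree $n$
over $\P^2$ is at least $2$. By Bertini's theorem, $\Gamma=E\cap D$ is an integral curve with
$\Gamma\cdot e=n$. By Riemann--Roch on $D$,
$$
h^0(D,e+\Gamma)\ge 2+n+\tfrac12\Gamma^2\ge 3.
$$

Let $D'\subset Y'$ be the transform of $D$. Since $K_Y+D\sim 0$, the pairs $(Y,D)$ and $(Y',D')$
have the same discrepancies. Hence $D'$ is normal with Du Val singularities and trivial canonical
class, and $D$ is its minimal resolution. Let $N$ be the Weil divisor cut on $D'$ by a second general member of the net.
The sheaves $\O_{Y'}$ and $\O_{Y'}(D')$ are Cohen--Macaulay \cite[5.25]{KM}, so their quotient is
the reflexive sheaf $\O_{D'}(N)$. As $H^1(\O_{Y'})=0$, we get $h(Y')=1+h^0(D',N)$.

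The divisor $E$ has positive discrepancy over $Y'$ and discrepancy $0$ for $(Y',D')$. So its
center lies in the base locus of the net. It follows that $N$ contains the push-forward of $e+\Gamma$, for
some fiber $e$. Thus $h(Y')\ge 4$, which is (3).
\qed

\section{Fano threefolds}

Until the end of the proof of \ref{prop:fano}, $X$ is a Fano threefold with
canonical Gorenstein singularities such that $|-K_X|$ is free. Like every log terminal Fano
variety, it is rationally connected \cite{Zh}. By Riemann--Roch and vanishing,
\begin{equation}\label{eq:rr}
h^0(X,-mK_X)=\tfrac1{12}m(m+1)(2m+1)(-K_X)^3+2m+1.
\end{equation}
In particular $(-K_X)^3=2h-6$, where $h=h(X)$. The morphism $\Phi_X$ is finite, and its image
$W\subset\P^{h-1}$ has degree $\ge h-3$. Hence $\Phi_X$ is either birational or a double
cover of a threefold of minimal degree. Such a threefold is $\P^3$, a smooth quadric, the
Veronese cone $\P(1,1,1,2)$, or a scroll swept out by a pencil of planes.
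We count singular quadrics as scrolls.

\begin{lm}\label{lm:hyp}
If $h\ge 5$ and $\Phi_X$ is a double cover of a scroll or of the Veronese cone, then
$X$ is of type (U).
\end{lm}

{\em Proof.}
For $W=\P(1,1,1,2)$ the branch divisor has degree $6$ by the Hurwitz formula, and we
apply \ref{lm:ver}. Let $W$ be a scroll. The minimal resolution of a general anticanonical
surface is a K3 surface, and its hyperplane class satisfies $H^2=2h-6\ge 4$. The planes
cut out on it a pencil of curves $e$ with $H\cdot e=2$. By the Hodge index theorem
$e^2\le 1$, so $e^2=0$. Thus the double cover of a general line in a general plane of
the scroll has genus $1$, and we apply \ref{lm:quartic}.
\qed

The next proof uses the construction of Enriques for the intersection of a quadric and a cubic
(cf. \cite{IP}). We have to show that it does not degenerate when $X$ is singular.

\begin{lm}\label{lm:six}
If $h=6$ and $\Phi_X$ is birational, then $X$ is unirational.
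\end{lm}

{\em Proof.}
By (\ref{eq:rr}), $h^0(-2K_X)=20$ and $h^0(-3K_X)=49$. So $W\subset\P^5$ lies on a quadric $Q$ and on a
cubic which does not contain $Q$. Having degree $6$, it is their complete intersection.
Rational curves which cover a variety with canonical singularities have anticanonical degree $\ge 2$.
Hence $W$ is not covered by lines.

Let $x$ be the generic point of $W$, regarded as a point over $K=k(W)$. The lines
of $Q$ through $x$ form a quadric surface $\Sigma\subset\P^3_K$. By Witt cancellation, $\Sigma$ is
isomorphic to a quadric defined over $k$. The lines tangent to $W$ form a plane section of $\Sigma$.
We claim that this section contains a line or a conic $\Gamma\simeq\P^1_K$. This is clear if
$\Sigma\simeq\P^1\times\P^1$ or if $\Sigma$ contains a plane. In the remaining case $Q$ has rank $5$, and
$\Sigma$ is a cone over a split conic. The plane misses its vertex: otherwise the general tangent
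space of $W$ would contain the vertex of $Q$, and $W$ would be a cone. This proves the claim.

Take affine coordinates centered at $x$. On the line $\{sv\}$, where $v\in\Gamma$, the cubic restricts
to $c_2(v)s^2+c_3(v)s^3$. The forms $c_2$ and $c_3$ have no common zero on $\Gamma$,
so neither vanishes identically. The residual point
$$
v\mapsto(c_3(v):-c_2(v)v)
$$
defines a birational morphism from $\Gamma$ onto a curve in $W$. The preimage of $x$ is the divisor
$c_2=0$, of degree $\ge 2$, so this curve is singular at $x$. Spreading out, we obtain an
open set $U\subset W$ and a morphism $\psi\,:\,U\times\P^1\ra W$ such that
$R_z=\psi(\{z\}\times\P^1)$ is a curve singular at $z$, for every $z\in U$.

For an irreducible subvariety $Z$ meeting $U$, let $Z^+$ be the closure of
$\psi((Z\cap U)\times\P^1)$. It is irreducible, it contains $Z$, and it is unirational if $Z$ is.
Fix $z\in U$. For a smooth point $z'\in R_z\cap U$ we have $R_{z'}\ne R_z$. Hence
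$\{z\}^{++}=R_z^+$ is a surface. Choose a rational curve $Z$ through $z$ which does not lie
in this surface. Then $Z^{++}$ is unirational and contains both $Z$ and $\{z\}^{++}$.
Therefore $Z^{++}=W$.
\qed

\begin{lm}\label{lm:proj}
Assume that $X$ is singular and $h\ge 5$. Then either $X$ is of type (U), or it is birational
to a canonical Gorenstein Fano threefold $X'$ such that $|-K_{X'}|$ is free,
$h(X')=h-1$, and $X'$ is not a smooth sextic double solid.
\end{lm}

{\em Proof.}
Let $p$ be a singular point and $V\subset H^0(X,-K_X)$ the hyperplane of sections vanishing at $p$.
If $\Phi_V$ is not generically finite, then $W$ is a cone. In this case $X$ is rational
if $\Phi_X$ is birational, and \ref{lm:hyp} applies otherwise.

Let $\Phi_V$ be generically finite, and take $\mu\,:\,Y\ra X$ as in \ref{lm:good}.
By \ref{prop:fixed} we may assume that $F=0$. Then $-K_Y$ is free and big by \ref{lm:free}.
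Let $X'$ be the anticanonical model of $Y$.

Suppose that $h(Y)=h$. As $|-K_Y|$ and $|-K_X|$ are both free, we have $K_Y=\mu^*K_X$. So
$\mu^{-1}(p)$ lies in the base locus of $\M$, which is a finite set of smooth points.
By Zariski's main theorem $X$ is smooth at $p$, a contradiction. Thus $h(X')=h(Y)=h-1$.

If $X'$ were a smooth sextic double solid, the crepant morphism $Y\ra X'$ would be an
isomorphism. Then $Y$ would have Picard number $1$, and $\mu$ would be an isomorphism too.
This contradicts $h(Y)=h-1$.
\qed

\begin{prop}\label{prop:fano}
If $h\ge 6$, then $X$ is of type (U). Rational points on $X$ are potentially dense
whenever $X$ is not a smooth sextic double solid.
\end{prop}

{\em Proof.}
We prove the first statement by induction on $h$. For $h=6$ it follows from \ref{lm:hyp} and \ref{lm:six}.
Let $h\ge 7$. If $X$ is smooth, it is unirational or a $V_1$ by the classification
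(see \cite[Chapter 12]{IP} and \cite[Section 1]{BT}). If $X$ is singular, we apply \ref{lm:proj}.

If $h=4$, then $X$ is a sextic double solid, and we use \ref{prop:sextic}. If $h=5$ and $X$ is
smooth, we use \cite[Theorem 1.1]{BT}. If $h=5$ and $X$ is singular, then by \ref{lm:proj} it is of
type (U) or birational to a singular sextic double solid.
\qed

{\em Proof of Theorem \ref{thm:main}.}
Take a good model $Y\ra X$ for $V=H^0(X,-K_X)$. Then $h(Y)=h(X)$ by \ref{lm:good}. If $F\ne 0$, apply \ref{prop:fixed}.
If $F=0$ and $\Phi_Y$ is generically finite, apply \ref{prop:fano} to the anticanonical model of $Y$.
This model can be a smooth sextic double solid only when $h(X)=4$. If $F=0$ and the image of $\Phi_Y$ is a
surface, apply \ref{prop:surface}. This proves the theorem except in case (3) of that proposition.
There $h(X)=3$, and we apply to $Y'$ the part already proved, since $h(Y')\ge 4$.
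\qed

{\em Proof of Theorem \ref{thm:fano}.}
If $|-K_X|$ is free, all three statements are contained in \ref{prop:fano}.
Otherwise the image of $\Phi_X$ is a surface, by the theorem of Jahnke and Radloff \cite{JR}.
Formula (\ref{eq:rr}) still holds, so (1) follows from Theorem \ref{thm:main}.
By the same theorem of \cite{JR}, if $(-K_X)^3\ge 6$ there are two possibilities. Either $X$ is the product of
$\P^1$ and a Du Val del Pezzo surface, or $X$ is birational to a double cover of a $\P^2$-bundle
over $\P^1$ ramified in a family of plane quartics. So (3) follows from \ref{lm:quartic}.
\qed

\begin{rem}
Two kinds of canonical Gorenstein Fano threefolds are not covered by Theorem \ref{thm:fano}.
Both have degree $2$. They are the smooth sextic double solids and the threefolds for which $|-K_X|$ has a base
point. By \cite{JR}, the latter are complete intersections in $\P(1,1,1,1,2,3)$ of a sextic and a quadric
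in the four linear variables. A smooth sextic double solid is not birational to an elliptic
fibration \cite{CP}. To apply \ref{prop:ell} to it, one has to pass to a covering,
as in \cite{CT}, and we know of no suitable covering for the general one.
\end{rem}

\end{document}
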